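\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Torus actions and trapping neighborhoods]
{Torus actions, trapping neighborhoods, and a theorem of Totaro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Totaro proved that, for an action of $\C^*$ on a possibly singular
projective scheme with an equivariant ample line bundle, the inclusion
of an attracting closed subset into its basin is a homotopy equivalence.
We give a short proof, in which a compactness argument replaces the
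study of degenerations of orbits and one integral produces a strong
deformation retraction. The line bundle turns out to be unnecessary.
The proof applies to every proper scheme over the real or complex numbers.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of a theorem of Totaro on the topology of
$\C^*$-actions \cite[Theorem 2.2]{Totaro}. Roughly, let $Y$ be an
invariant closed subset of a projective scheme such that no orbit flows
out of $Y$ as $t$ decreases, and let $U$ be the set of points that flow
into $Y$ as $t\to 0$. The theorem says that the inclusion $Y\to U$ is a
homotopy equivalence. One cannot simply follow the flow to its end,
because $\lim_{t\to 0}tx$ is usually a discontinuous function of $x$.
Totaro's main application is to the Hilbert scheme of points on affine
space (Corollary \ref{hilb}).

For smooth $U$, the result is due to Hausel and Rodriguez-Villegas, who
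argue by induction over the Bia\l ynicki-Birula strata, using the
theorems of Thom, van Kampen, Hurewicz and Whitehead
\cite[Corollary 1.3.6]{HR}. To allow singularities, Totaro first shows
that orbits degenerate to chains of orbits, by means of an equivariant
projective embedding, Chow varieties and Newton polygons
\cite[Proposition 3.1]{Totaro}. He deduces that $U$ is open, passes from
algebraic families to convergent sequences by a blow-up
\cite[Lemmas 4.1 and 5.1]{Totaro}, and shows that compact subsets of $U$
are attracted uniformly to $Y$. Finally he triangulates, and expresses
$U$ as a homotopy colimit of translates of a regular neighborhood of $Y$.

Of these steps we keep only the triangulation. The hypotheses, together
with compactness, directly give small neighborhoods $W$ of $Y$ which no
orbit leaves as $t$ decreases (Lemma \ref{trap}). If $\rho$ is a cutoff
function equal to $1$ on $Y$ and to $0$ outside $W$, then
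$$x\longmapsto \Bigl(\int_0^1\rho(tx)\,dt\Bigr)\cdot x$$
moves all of $U$ into $W$ at once, and fixes $Y$ pointwise. From there a
straight-line homotopy in the triangulation leads to $Y$.

The ideas come from topological dynamics. Lemma \ref{trap} is a case of
a classical stability criterion, going back to Ura and Kimura \cite{UK},
and its proof is of the kind familiar from Conley's theory of attractors
\cite[Chapter II, Section 5]{Conley}. The inclusion of a stable
attractor into its basin has long been studied in shape theory; see
\cite[Introduction]{SG} for the history. The plan of flowing into a
small neighborhood and then retracting appears in work of Moulay and
Bhat \cite{MB} and of Jongeneel \cite{Jongeneel}, who shows that a
compact asymptotically stable set is a strong deformation retract of its
basin exactly when its inclusion is a cofibration. Integration along
orbits is a standard way to construct Lyapunov functions \cite{BS}.
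Totaro himself points out that his proof exhibits $Y$ as an attracting
set \cite[Section 2]{Totaro}. The contribution of this note is to
observe that this follows from his hypotheses with no information on how
orbits degenerate, and to finish with the formula above. None of these
dynamical results is assumed below.

\section{Main results}

Let $X$ be a projective scheme over $\C$ on which $T=\Gm$ acts. Until
Section \ref{section:real}, we identify a scheme with its space of
complex points, and we use the classical topology unless the Zariski
topology is named. So $X$ is compact and metrizable. For $x\in X$, the
orbit map $t\mapsto tx$ extends to a morphism $\PP^1\to X$, because $X$
is proper. Hence the limits
$$x_0=\lim_{t\to 0}tx,\qquad x_\infty=\lim_{t\to\infty}tx$$
exist. They depend only on the orbit of $x$, and they lie in the fixed
locus $X^T$, which is Zariski closed.

\begin{theorem}\label{main}
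Let $X$ be a projective scheme over $\C$ with a $T$-action, and let
$Y\subset X$ be Zariski closed and $T$-invariant. Assume that
\begin{enumerate}
\item[(a)] if $x\in X$ and $x_\infty\in Y$, then $x\in Y$;
\item[(b)] $Y^T$ is Zariski open in $X^T$.
\end{enumerate}
Then $Y$ is a strong deformation retract of $U=\{x\in X: x_0\in Y\}$.
In particular, the inclusion $Y\to U$ is a homotopy equivalence.
\end{theorem}

Note that $U$ is $T$-invariant and contains $Y$. Totaro's theorem is the
last assertion, under the additional assumption that $X$ carries a
$T$-equivariant ample line bundle. The proof is in Sections
\ref{section:trap} and \ref{section:proof}. First we recall his
application, with the same deduction.

\begin{corollary}[{\cite[Corollary 2.3]{Totaro}}]\label{hilb}
The complex Hilbert scheme $\Hilb_d(\A^n)$ strongly deformation retracts
onto the closed subset $\Hilb_d(\A^n,0)$ of subschemes supported at the
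origin.
\end{corollary}

\begin{proof}
Extend the scaling action on $\A^n$ to $\PP^n$, and take
$X=\Hilb_d(\PP^n)$ and $Y=\Hilb_d(\A^n,0)$. For $S\in X$, flatness shows
that the support of $S_0$ consists of the points $p_0$ with $p\in S$,
and likewise for $S_\infty$. Now $p_\infty$ is the origin only if $p$ is
the origin, which gives (a). Also, $p_0$ is the origin exactly when
$p\in\A^n$, and so $U$ is the Zariski open subset $\Hilb_d(\A^n)$. Since
$Y^T=U\cap X^T$, (b) holds too, and Theorem \ref{main} applies.
\end{proof}

\section{$\Gm$-actions and trapping neighborhoods}
\label{section:trap}

Here we show that $Y$ has arbitrarily small neighborhoods which trap
orbits. Only the positive real numbers in $T$ are needed. For an
interval $I\subset(0,\infty)$, write $Ix=\{tx:t\in I\}$.

\begin{lemma}\label{trap}
In the situation of Theorem \ref{main}, every neighborhood $R$ of $Y$ in
$X$ contains an open neighborhood $W$ of $Y$ in $X$ such that
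$W\subset U$ and $tW\subset W$ for $0<t\leq 1$.
\end{lemma}

\begin{proof}
By (b), the set $X^T-Y$ is closed. So we can choose an open set $N$ with
$Y\subset N\subset R$ and $\overline N\cap X^T\subset Y$.

If $z\notin N$, then the fixed point $z_\infty$ lies outside $Y$ by (a),
and hence outside $\overline N$. Thus the open sets
$\{z: tz\notin\overline N\}$, for $t>1$, cover the compact set $X-N$.
A finite subcover gives a number $c>1$ such that, for all $z\in X$,
\begin{equation}\label{exit}
[1,c]z\subset\overline N\quad\Longrightarrow\quad z\in N.
\end{equation}
Put
$$W=\{x\in X:[1,c]x\subset N\}.$$
This set is open because $[1,c]$ is compact, and $Y\subset W\subset N$.

We claim that $(0,c]x\subset N$ for every $x\in W$. Otherwise, let $a$
be the largest number in $(0,c]$ with $ax\notin N$. Then $a<1$ and
$[a,c]x\subset\overline N$. In particular
$[1,c](ax)\subset\overline N$, so $ax\in N$ by \eqref{exit}, a
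contradiction.

The claim shows that $tx\in W$ for $0<t\leq 1$. It also shows that
$x_0\in\overline N\cap X^T\subset Y$, that is, $x\in U$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{section:proof}

Like Totaro, we use the triangulation theorem: a compact semialgebraic
subset of $\R^m$ is homeomorphic to a finite simplicial complex, in such
a way that a given closed semialgebraic subset corresponds to a
subcomplex \cite[Theorem 9.2.1]{BCR}, \cite{Hironaka}. It applies to
$Y\subset X$, since projective space embeds semialgebraically in a space
of matrices by sending a line to the orthogonal projection onto it. We
need only the following standard consequence, which does not involve the
action:
\begin{itemize}
\item[$(*)$] \emph{Every neighborhood of $Y$ in $X$ contains a
neighborhood of $Y$ that strongly deformation retracts onto $Y$.}
\end{itemize}
Indeed, after a barycentric subdivision, any simplex whose vertices are
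in $Y$ lies in $Y$. Let $\lambda(x)$ be the sum of the barycentric
coordinates of $x$ at the vertices outside $Y$. Then $Y=\{\lambda=0\}$,
so the sets $\{\lambda<\epsilon\}$ with $0<\epsilon<1$ form a basis of
neighborhoods of $Y$. Each is retracted onto $Y$ by shrinking those
coordinates linearly to zero and rescaling the others to keep the sum
equal to $1$.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{trap}, applied with $R=X$, shows that $U$ is a neighborhood
of $Y$. By $(*)$, some neighborhood $R\subset U$ of $Y$ has a strong
deformation retraction $r_s\colon R\to R$ onto $Y$, where
$0\leq s\leq 1$. Take $W\subset R$ as in Lemma \ref{trap}. Choose a
continuous function $\rho\colon X\to[0,1]$ equal to $1$ on $Y$ and to
$0$ outside $W$, and for $x\in U$ define
$$\tau(x)=\int_0^1\rho(tx)\,dt.$$
The function $\tau$ is continuous by bounded convergence, and it equals
$1$ on $Y$. Since $\rho(tx)\to\rho(x_0)=1$ as $t\to 0$, we have
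$0<\tau(x)\leq 1$.

Moreover, $\tau(x)x\in W$. For suppose that $ax\notin W$, where
$0<a\leq 1$. By the trapping property of $W$, we have $tx\notin W$ for
all $t\in[a,1]$. So the integrand vanishes on $[a,1]$. As it is
continuous and at most $1$, we get $\tau(x)<a$. In particular
$a\neq\tau(x)$.

We can therefore perform in succession the two homotopies
$$(x,s)\longmapsto\bigl(1-s+s\tau(x)\bigr)x
\qquad\text{and}\qquad
(x,s)\longmapsto r_s\bigl(\tau(x)x\bigr),$$
for $x\in U$ and $0\leq s\leq 1$. Both take values in $U$ and fix $Y$
pointwise. The first starts at the identity and ends where the second
starts, and the second ends at a map into $Y$.
\end{proof}

\begin{remark}
The set $U=\bigcup_{t>0}tW$ is visibly open in the classical topology.
Totaro proves that it is Zariski open, over any field
\cite[Lemma 4.1]{Totaro}; that fact is not needed here. Our argument is
topological, and it does not address his conjecture that $Y\to U$ is an
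$\A^1$-homotopy equivalence \cite[Conjecture 2.1]{Totaro}.
\end{remark}

\section{The real case, and proper schemes}
\label{section:real}

The same proof gives the real version of the theorem
\cite[Theorem 6.1]{Totaro}, and it does not require projectivity.

\begin{theorem}\label{real}
Let $k$ be $\R$ or $\C$, and let $X$ be a proper scheme over $k$ with a
$T$-action. Let $Y\subset X$ be a $T$-invariant Zariski closed subset
satisfying \textup{(a)} and \textup{(b)}. Then $Y(k)$ is a strong
deformation retract of $U(k)=\{x\in X(k):x_0\in Y\}$.
\end{theorem}

\begin{proof}
The group of positive real numbers acts continuously on the compact
Hausdorff space $X(k)$. For $x\in X(k)$ the orbit map extends to
$\PP^1_k$, so $x_0$ and $x_\infty$ lie in $X^T(k)$. Hence Sections
\ref{section:trap} and \ref{section:proof} apply unchanged to
$k$-points, provided that $X(k)$ embeds in some $\R^m$ with $X(k)$ and
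$Y(k)$ semialgebraic. For projective $X$, the embedding by orthogonal
projections does this.

In general there is the following standard construction. Cover $X$ by
finitely many affine open subschemes $X_i$, with closed embeddings
$z_i\colon X_i\to\A^{n_i}$. By compactness, the sets
$\{x\in X_i(k):|z_i(x)|^2<b\}$ cover $X(k)$ for some $b>0$. The function
$f_i=\max(0,b-|z_i|^2)$ has compact support in $X_i(k)$, so $f_i$ and
$f_iz_i$ extend continuously by zero to $X(k)$. The map $(f_i,f_iz_i)_i$
is injective, because at each point some $f_i$ is nonzero, and then
$z_i$ can be recovered. Since $X(k)$ is compact, this map is an
embedding. It is semialgebraic on each affine chart, so the images of
$X(k)$ and $Y(k)$ are semialgebraic.
\end{proof}

\end{document}
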